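\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Overtwisted open books of large distance]{On overtwisted open books
with large translation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every bordered surface other than the disk, the annulus,
the pair of pants and the once-punctured torus, there are right-veering
pseudo-Anosov monodromies of arbitrarily large translation distance whose
contact structures are overtwisted. With connected binding, such examples
exist with fractional Dehn twist coefficient $1/n$ for every $n\geq 2$, and
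their pages can be taken to be the smallest among all open books of the
underlying manifold.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Giroux~\cite{Gi}, an open book $(S,h)$ determines a contact
3-manifold $(M_{(S,h)},\xi_{(S,h)})$, and every closed contact 3-manifold
arises in this way. Honda, Kazez and Mati\'c proved in \cite{HKM1} that $h$
is right-veering whenever $\xi_{(S,h)}$ is tight. In \cite{HKM3} they used
their description of the Heegaard Floer contact class to prove the converse
when $S$ is a once-punctured torus. The converse fails in general, since
right-veering monodromy can always be produced by stabilizing. They
therefore suggested that it should hold for open books which cannot be
destabilized.

Counterexamples were found by Lekili~\cite{Le} and Lisca~\cite{Li} on the
four-holed sphere, by Ito and Kawamuro~\cite{IK2}, and by Kazez and
Roberts~\cite{KR} with connected binding. There is, however, a natural
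quantitative form of the conjecture. Let $d(h)$ be the {\em translation
distance} of $h$, the least distance by which $h$ moves a vertex of the arc
and curve graph of $S$ (compare Saito--Yamamoto~\cite{SY} and
Etnyre--Li~\cite{EL}). A stabilized open book has $d(h)\leq 1$, so $d(h)$
measures how far $(S,h)$ is from being a stabilization. For Heegaard
splittings, large distance is the usual hypothesis that removes sporadic
behavior. One might hope in the same way that a right-veering monodromy of
large distance is tight. As far as we know, no earlier family of overtwisted
right-veering open books was shown to have unbounded distance.

The goal of this paper is to settle this form of the conjecture for every
page. It holds only where it was already known to hold.

\begin{thm}\label{pages}
Let $S$ be a bordered surface. The following are equivalent.
\begin{enumerate}
\item Every right-veering $h\in Aut(S,\bdry S)$ supports a tight contact
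structure.
\item There is a constant $D$ such that every right-veering pseudo-Anosov
$h\in Aut(S,\bdry S)$ with $d(h)\geq D$ supports a tight contact structure.
\item $S$ is a disk, an annulus, a pair of pants or a once-punctured torus.
\end{enumerate}
\end{thm}

When the binding is connected, much is known in terms of the fractional Dehn
twist coefficient $c(h)$. The first part of the following is due to Honda,
Kazez and Mati\'c~\cite{HKM2}, and the second to Colin and Honda~\cite{CH}.

\begin{thm}\label{known}
Suppose $\bdry S$ is connected and $h$ is pseudo-Anosov, with $q$ prongs
along $\bdry S$ and $c(h)=k/q$. Then $\xi_{(S,h)}$ is tight if $c(h)\geq1$.
It is also tight if $k\geq 2$.
\end{thm}

The right-veering cases that remain are $k=1$, $q\geq 2$. We show that large
distance does not allow any of them to be added to Theorem~\ref{known}.

\begin{thm}\label{connected}
Let $n\geq 2$, and let $S$ have genus $n$ and connected boundary. For every
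$D$ there is a pseudo-Anosov $h\in Aut(S,\bdry S)$, with $n$ prongs along
$\bdry S$, such that $c(h)=1/n$, $d(h)\geq D$, and $\xi_{(S,h)}$ is
overtwisted.
\end{thm}

Large distance also makes an open book minimal in a much stronger sense than
non-destabilizability.

\begin{cor}\label{minimal}
For every $g\geq 2$ there is an overtwisted, right-veering open book $(S,h)$
of genus $g$ with connected binding such that $M_{(S,h)}$ has Heegaard genus
$2g$. In particular, no open book of $M_{(S,h)}$, whatever contact structure
it supports, has a page of larger Euler characteristic than $S$.
\end{cor}

These results are negative, and they fall short of what one would most like
to have. We do not obtain a criterion that decides tightness when
$c(h)=1/q$. Moreover, all our examples have a cyclic symmetry, and we do not
determine what happens for a typical monodromy with this coefficient.

The symmetry is what makes the proof work. An overtwisted disk for a
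right-veering open book must be swept out by at least two arcs, which have to
be carried disjointly through a long monodromy. In a cyclic branched cover
this reduces to a problem about one arc in the quotient. We use the disks
that Ito and Kawamuro construct from sequences of arcs \cite{IK2,IK4}; such
sequences go back to \cite{HKM1}. The principle that an overtwisted disk
meeting the branch locus once gives an overtwisted cover is familiar from the
work of Plamenevskaya~\cite{Pl} and Harvey--Kawamuro--Plamenevskaya~\cite{HKP}
on stabilized transverse knots. Links that meet an overtwisted disk once were
studied by Baker and Onaran~\cite{BO}. What we add is a monoid of monodromies
for which such a disk exists, and which is large enough to contain elements
of positive twisting and unbounded distance.

Section~\ref{review} recalls the facts that we need about twisting, distance
and open book foliations. In Section~\ref{disks} we define the monoid and
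construct the overtwisted disks. In Section~\ref{proofs} we choose the
monodromies and prove the theorems above.

\section{Open books, twisting and translation distance}\label{review}

A {\em bordered surface} is a compact, connected, oriented surface with
nonempty boundary. The group $Aut(S,\bdry S)$ consists of the isotopy classes
of diffeomorphisms that are the identity on $\bdry S$. The manifold
$M_{(S,h)}$ is obtained from $S\times[0,1]$ by identifying $(x,1)$ with
$(h(x),0)$ and collapsing $\{y\}\times[0,1]$ for each $y\in\bdry S$. We write
$\tau_x$ for the positive Dehn twist about a curve $x$; it makes an arc turn
right when it reaches $x$. For a boundary component $C$, the twist $\tau_C$
is about a parallel interior curve. For a multicurve $\fa$, $\tau_\fa$ is the
product of the twists about its components. A simple closed curve is
{\em essential} if it is neither null-homotopic nor peripheral. Marked
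points, when present, are treated as punctures.

Suppose $\chi(S)<0$. The fractional Dehn twist coefficient $c_C(h)$ at a
boundary component $C$ is the translation number of the action of $h$ on the
ordered line of rays leaving $C$, normalized so that $c_C(\tau_C)=1$. We use
the following facts; see \cite{HKM1,IK3}.
\begin{enumerate}
\item[(T1)] $c_C(h^m)=m\,c_C(h)$.
\item[(T2)] $c_C(f\tau_xf')\geq c_C(ff')$ for all $f$, $f'$ and $x$. This
holds because $\tau_x$ moves no ray to the left.
\item[(T3)] If $h$ is a product of powers of boundary twists and of twists
about disjoint essential curves, then $c_C(h)$ is the exponent of $\tau_C$.
\item[(T4)] A pseudo-Anosov $h$ is right-veering if and only if $c_C(h)>0$
for every $C$.
\end{enumerate}

The vertices of the graph $\AC(S)$ are the isotopy classes of essential
curves and essential arcs, where endpoints may slide along the boundary.
Edges correspond to disjointness. We set
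$$d(h)=\min_{x\in\AC(S)}d_{\AC}(x,h(x)).$$
Translation distance in the arc complex is at least $d(h)$, so our theorems
hold for that notion as well. Suppose $S$ contains an essential curve. By
Masur and Minsky~\cite{MM}, $\AC(S)$ is Gromov hyperbolic and pseudo-Anosov
maps act on it loxodromically. By Bestvina and Fujiwara~\cite{BF}, two
pseudo-Anosov maps that share a fixed point at infinity share both, and the
stabilizer of this pair of points is virtually cyclic modulo boundary twists.
For the four-holed sphere these are elementary facts about the Farey graph.
The next lemma is standard.

\begin{lemma}\label{distance}
Let $G$ be pseudo-Anosov. Suppose that $f$ has infinite order modulo boundary
twists and is not pseudo-Anosov. Then $d(fG^N)\to\infty$ as $N\to\infty$, and
$fG^N$ is pseudo-Anosov for all large $N$.
\end{lemma}

\begin{proof}
Let $\lambda^\pm$ be the attracting and repelling points of $G$. If
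$f(\lambda^+)=\lambda^-$, then $fGf^{-1}$ and $G$ have the same pair of fixed
points, so $f$ preserves this pair. A nonzero power of $f$ is then a power of
$G$ modulo boundary twists, contrary to the hypothesis. Hence
$f(\lambda^+)\neq\lambda^-$.

Fix a vertex $o$ and put $u_N=fG^N$. Then $u_No\to f(\lambda^+)$ and
$u_N^{-1}o\to\lambda^-$. Thus the Gromov products
$(u_No\cdot u_N^{-1}o)_o$ are bounded, while $d_{\AC}(o,u_No)\to\infty$. By
\cite[Proposition~5.8]{MT}, for large $N$ the stable translation length of
$u_N$ differs by a bounded amount from
$$d_{\AC}(o,u_No)-2(u_No\cdot u_N^{-1}o)_o.$$
So it tends to infinity. It is a lower bound for $d(u_N)$, and it vanishes
for periodic and reducible maps.
\end{proof}

Finally, let $F\subset M_{(S,h)}$ be an embedded oriented surface whose
boundary is positively transverse to the pages. Suppose that $F$ is
transverse to the binding, and that its tangencies with the pages are
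nondegenerate saddles. Let $e_\pm$ be the numbers of positive and negative
intersections with the binding (elliptic points). Let $h_\pm$ be the numbers
of positive and negative saddles (hyperbolic points). Ito and Kawamuro
\cite[Proposition~3.2]{IK1} proved that the transverse link $\bdry F$ has
self-linking number
\begin{equation}\label{sl}
sl(\bdry F,[F])=-(e_+-e_-)+(h_+-h_-).
\end{equation}
If $\xi_{(S,h)}$ is tight, this number is at most $-\chi(F)$ by the
Bennequin--Eliashberg inequality~\cite{El}.

\section{Overtwisted disks in branched covers}\label{disks}

\subsection{Definitions and main theorem}\label{setup}

Let $\Sigma$ be a bordered surface and $P$ a set of $k\geq1$ marked points in
its interior. We consider two cases:
\begin{itemize}
\item the {\em torus case}, in which $\Sigma$ has genus one and connected
boundary;
\item the {\em planar case}, in which $\Sigma$ has genus zero and $b\geq 2$
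boundary components, with $b+k\geq 4$.
\end{itemize}
All diffeomorphisms of $\Sigma$ will be the identity near $\bdry\Sigma\cup P$,
and are considered up to isotopy fixing $\bdry\Sigma\cup P$.

Fix a boundary component $B$ and a collar $A$ of $B$ that contains exactly
one marked point $p$. Let $T$ be the other boundary curve of $A$. Give $A$ an
angular coordinate $\theta\in\R/2\pi\Z$ which increases to the right for an
observer walking away from $B$, and put $p$ at $\theta=\pi/2$. Set
$$\sigma=\tau_B\tau_T^{-1}.$$
This is the map that pushes $p$ once around $A$ in the direction of
increasing $\theta$.

Next we fix an oriented arc $\gamma\subset\Sigma-P$ and a curve $c$. The arc
starts at a point $v\in B$ and leaves $A$ along the radial segment
$\theta=0$.
\begin{itemize}
\item In the planar case, $\gamma$ does not return to $A$, and it ends on a
second boundary component $B'$. We put $c=T$.
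\item In the torus case, $\gamma$ is nonseparating and returns to $B$ along
the radial segment $\theta=\pi$. We let $c$ be a curve in $\Sigma-(A\cup P)$
that meets $\gamma$ exactly once.
\end{itemize}
In both cases $c$ meets $\gamma$ once, and $\tau_c$ commutes with $\tau_T$.

In this section an {\em arc} is a properly embedded arc in $\Sigma-P$ that
starts at $v$. A pair of arcs $(x,y)$ is a {\em step} if $x\cap y=\{v\}$ and
$y$ leaves $v$ to the right of $x$. In particular, $x$ and $y$ have different
terminal points. Write $x\ll y$ if $y$ is reached from $x$ by a finite
sequence of steps and of isotopies in $\Sigma-P$ that fix endpoints, with at
least one step. This is a version of the relation used in \cite{IK4}, in
which we keep track of terminal points. It is transitive and is preserved by
diffeomorphisms.

For $s\in(-1,1)$, let $\gamma_s$ be obtained from $\gamma=\gamma_0$ by sliding
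its terminal point through a small interval of $\bdry\Sigma$. Increasing $s$
moves this point toward the right-hand side of $\gamma$. Drawing the arcs
side by side shows that
\begin{equation}\label{slide}
\gamma_s\ll\gamma_{s'}\qquad\text{if } s<s'.
\end{equation}
Define two sets of mapping classes of $(\Sigma,P)$ by
\begin{align*}
\LL&=\{f:\ f(\gamma_s)\ll\gamma_{s'}\text{ for all } s<s'\},\\
\LL^+&=\{f:\ f(\gamma_s)\ll\gamma_{s'}\text{ for all } s,s'\}.
\end{align*}

Let $n\geq2$, and let $\omega:H_1(\Sigma-P)\to\Z/n$ be a homomorphism that
sends a small loop about each marked point to a generator. It defines a
cyclic branched cover $\pi:S\to\Sigma$ of degree $n$, totally ramified over
$P$. We say that a diffeomorphism $\beta$ {\em lifts} if there is an
$h\in Aut(S,\bdry S)$ with $\pi h=\beta\pi$. Such an $h$ is unique, so lifting
is a homomorphism on the subgroup where it is defined.

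This section is devoted to the following theorem.

\begin{thm}\label{overtwisted}
If $\psi\in\LL^+$ and $\beta=\sigma\psi$ lifts to $h$, then $\xi_{(S,h)}$ is
overtwisted.
\end{thm}

The proof occupies Sections~\ref{push} and~\ref{movie}. First we record that
$\LL^+$ is large.

\begin{lemma}\label{monoid}
The set $\LL$ is a monoid, and $\LL\,\LL^+\LL\subset\LL^+$. Moreover:
\begin{enumerate}
\item $\tau_x^{\pm1}\in\LL$ for every curve $x$ disjoint from $\gamma$;
\item $\tau_c^{-1}\in\LL^+$;
\item in the planar case, $\tau_{B'}\tau_T^{-1}\in\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity is in $\LL$ by (\ref{slide}), and this also proves (1). For
$f,f'\in\LL$ and $s<s'$, we have
$$ff'(\gamma_s)\ll f(\gamma_{s''})\ll\gamma_{s'}$$
whenever $s<s''<s'$. If $f\in\LL^+$, the same holds for arbitrary $s,s'$ on
taking any $s''>s$. If $f'\in\LL^+$, take any $s''<s'$. This proves the first
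sentence.

(2) Draw $\tau_c^{-1}(\gamma_s)$ as follows. It runs along the left side of
$\gamma$ until it reaches $c$, turns left, and follows $c$ until it comes back
to the right side of $\gamma$. It then runs along the right side of $\gamma$
to its terminal point. For $s''<s$ it meets $\gamma_{s''}$ only at $v$, so
$(\tau_c^{-1}(\gamma_s),\gamma_{s''})$ is a step. Choose $s''<\min(s,s')$ and
apply (\ref{slide}).

(3) Draw $\tau_{B'}\tau_T^{-1}(\gamma_s)$ as follows. It runs along the left
side of $\gamma$ to $T$, turns left, and follows $T$ to the right side of
$\gamma$. It runs along that side until it is near $B'$, turns right, and
follows $B'$ back to the left side of $\gamma$, where it ends. For $s<s'$ it
meets $\gamma_{s'}$ only at $v$, and the two arcs form a step.
\end{proof}

\subsection{Pushing the marked point}\label{push}

Let $\gamma_s^+$ be the arc obtained from $\gamma_s$ by pushing a finger from
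the segment $\theta=0$ to the right, just past $p$. Thus $\gamma_s^+$ is
isotopic to $\gamma_s$ in $\Sigma$, fixing endpoints, by an isotopy that
crosses $p$ once and misses the rest of $P$.

\begin{lemma}\label{finger}
$\sigma(\gamma_s)\ll\gamma^+_{s'}$ whenever $s<s'$.
\end{lemma}

\begin{proof}
In the planar case $p$ meets $\gamma$ only once as it travels around $A$. So
$\sigma(\gamma_s)=\gamma_s^+$, and the lemma follows from (\ref{slide}).

In the torus case write $\sigma=\rho'\rho$. Here $\rho$ pushes $p$ from
$\theta=\pi/2$ to the point $p'$ at $\theta=3\pi/2$, and $\rho'$ pushes it the
rest of the way. The arc $\rho(\gamma_s)$ is $\gamma_s$ with a finger that
leaves the segment $\theta=\pi$ and encloses $p'$. Along this segment $\gamma$
is heading toward $B$, so increasing $\theta$ is on its left. Hence
$\rho(\gamma_s)$ can be drawn entirely to the left of $\gamma_{s'}$, with $p'$
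in the strip between them. The two arcs form a step in the surface marked at
$p'$ instead of $p$. Now apply $\rho'$. This push meets $\gamma$ only along
$\theta=0$, so $\rho'(\gamma_{s'})=\gamma^+_{s'}$.
\end{proof}

\subsection{The disk}\label{movie}

\begin{proof}[Proof of Theorem~\ref{overtwisted}.]
Choose $s<0$. By the definition of $\LL^+$ and Lemma~\ref{finger},
$$\beta(\gamma)=\sigma\psi(\gamma_0)\ll\sigma(\gamma_s)\ll\gamma_0^+.$$
Append the isotopy from $\gamma_0^+$ to $\gamma$. We obtain a passage from
$\beta(\gamma)$ to $\gamma$ by $m$ steps and by isotopies fixing endpoints.
The isotopies cross $P$ exactly once in all. Let $w_0,w_1,\dots,w_m=w_0$ be
the successive terminal points. Since the two arcs of a step have different
terminal points, we may move $w_1,\dots,w_{m-1}$ slightly so that
$w_0,\dots,w_{m-1}$ are distinct.

We build a surface $F\subset M_{(\Sigma,\beta)}$ by describing its
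intersection with the pages $\Sigma\times\{t\}$, following \cite{IK2,IK4}.
Away from the steps, this intersection consists of the current arc, which
joins $v$ to some $w_i$, together with a very short segment entering $\Sigma$
from each of the other points $w_j$. During an isotopy the current arc moves
and the short segments stay fixed. They can be taken so short that the arc
never meets them.

Suppose a step $(x,y)$ is to be performed, with terminal points $w_i$ and
$w_{i+1}$. Extend the short segment at $w_{i+1}$ backward along $y$ until it is
close to $v$. Pass through a saddle which joins it to the right side of $x$
near $v$. The result is an arc isotopic to $y$, together with a segment that
starts at $w_i$ and runs backward along $x$. Shrink this segment until it is
short. All of this takes place near $x\cup y$, and hence away from $P$.

At $t=0$ the current arc is $\beta(\gamma)$, and at $t=1$ it is $\gamma$. The
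short segments are fixed by $\beta$. So the slices close up to a connected
embedded surface $F$. Its boundary is traced by the free ends of the
segments, and is transverse to the pages. Orient $F$ so that $\bdry F$ is
positively transverse. Then $w_0,\dots,w_{m-1}$ are positive elliptic points
and $v$ is a negative elliptic point. There are $m$ saddles, so $\chi(F)=1$
and $F$ is a disk.

The saddles all have the same local model, and it is positive
\cite{IK2,IK4}. (One can confirm the sign as follows. Steps to the left have
the opposite sign to steps to the right. If they were positive, then the same
construction for an annulus with a positive Dehn twist would give a disk with
$sl=1$ in the tight $S^3$.) Thus for $F$ we have
$$e_-=1,\qquad e_+=m,\qquad h_+=m,\qquad h_-=0.$$

The map $\pi\times\mathrm{id}$ induces a cyclic cover
$M_{(S,h)}\to M_{(\Sigma,\beta)}$. It takes pages to pages, is unbranched near
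the binding, and is branched along the link $L$ swept out by $P$. The disk $F$
meets $L$ in one point $(p,t_0)$. We may assume that the current arc crosses
$p$ by a translation. Then $F$ is given near this point by
$t=t_0+\mathrm{Re}\,\zeta$, for a local coordinate $\zeta$ centered at $p$.

The cover is totally ramified there, so the preimage $\widetilde F$ of $F$ is
a disk. Near the branch point it is the graph $t=t_0+\mathrm{Re}\,z^n$, where
$\zeta=z^n$. Perturb this graph near $z=0$ to
$t=t_0+\mathrm{Re}(z^n+\epsilon z)$, which has $n-1$ nondegenerate saddles.
Every other elliptic or hyperbolic point of $F$ has $n$ preimages of the same
sign. Whatever the signs of the new saddles, (\ref{sl}) gives
$$sl(\bdry\widetilde F,[\widetilde F])\ \geq\ -(nm-n)+nm-(n-1)\ =\ 1.$$
Since $-\chi(\widetilde F)=-1$, the Bennequin--Eliashberg inequality fails,
and $\xi_{(S,h)}$ is overtwisted.
\end{proof}

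\section{Right-veering monodromies of large distance}\label{proofs}

We keep the notation of Section~\ref{setup}. The plan is to take $\psi$ to be,
up to one fixed factor, a high power of a pseudo-Anosov element of $\LL^+$.
All of its negative twisting will be along $c$. Since $c$ and $T$ do not
cross, this twisting cannot undo the boundary twist in $\sigma$.

\subsection{A pseudo-Anosov element of the monoid}

\begin{lemma}\label{fill}
There is a multicurve $\fa\subset\Sigma-P$, disjoint from $\gamma$, such that
$\fa$ and $c$ fill $\Sigma-P$.
\end{lemma}

\begin{proof}
Let $Q$ be a thin regular neighborhood of the union of $\gamma$ and the
boundary components that it meets. It is a pair of pants. Let $R$ be the
closure of $\Sigma-Q$, with its marked points.

In the planar case $R$ is a disk containing $b-2+k\geq2$ holes and marked
points. The arc $c\cap R$ separates $p$ from the others. In the torus case $R$
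is an annulus with $k\geq 1$ marked points, and $c\cap R$ joins its two
boundary curves. In both cases $c\cap Q$ and $c\cap R$ are essential arcs.
Hence $c$ has nonzero intersection number with each curve of $Q\cap R$.

If $R-P$ contains no essential curve, let $\fa=Q\cap R$. Otherwise let
$\fa=(Q\cap R)\cup a$, where $a$ is a curve at distance at least $3$ from
$c\cap R$ in $\AC(R-P)$. An essential curve of $\Sigma-P$ that is disjoint
from $\fa$ is either parallel to a curve of $Q\cap R$, or is essential in
$R-P$ and disjoint from $a$. In either case it has nonzero intersection number
with $c$.
\end{proof}

Define
\begin{equation}\label{G}
G=\tau_\fa^{\,n}\ \tau_c^{-2n}\prod_{C\neq B}\tau_C^{\,n},
\end{equation}
where $C$ runs over the other components of $\bdry\Sigma$. The last product is
empty in the torus case. By Thurston's construction~\cite{Th}, $G$ is
pseudo-Anosov on $\Sigma-P$. In the planar case
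$$\tau_c^{-2n}\tau_{B'}^{\,n}=\tau_c^{-n}(\tau_{B'}\tau_T^{-1})^n,$$
so in both cases $G\in\LL^+$ by Lemma~\ref{monoid}.

For any curve $x\subset\Sigma-P$, the map $\tau_x^{\,n}$ lifts. Its lift is the
product of the twists $\tau_{\tilde x}^{\,n/e}$ over the components $\tilde x$
of $\pi^{-1}(x)$, where $e$ is the degree of $\tilde x\to x$. Thus $G$ lifts
to a map $\widetilde G$. The invariant foliations of $G$ have at least one
prong at each marked point, so their lifts have at least two prongs at each
ramification point. Hence $\widetilde G$ is pseudo-Anosov on $S$.

\subsection{The monodromies}

We use three kinds of cover, each with its own map $\beta_0$.
\begin{enumerate}
\item[(a)] The torus case, with $\omega(B)$ a generator of $\Z/n$. Put
$\beta_0=\tau_B\tau_T^{-1}$.
\item[(b)] The planar case, with $n=2$ and $\omega(B)=0$. Put
$\beta_0=\tau_B\tau_T^{-2}$.
\item[(c)] The planar case, with $n=b=2$ and $\omega(B)=\omega(B')=1$. Put
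$\beta_0=\tau_B\tau_T^{-2}\tau_{B'}$.
\end{enumerate}
By Lemma~\ref{monoid}, in each case $\beta_0=\sigma u$ with $u\in\LL$.

In each case $\beta_0$ lifts. In (a), the curves $B$ and $T$ are separating,
so $\beta_0$ acts trivially on $H_1(\Sigma-P)$ and is covered by a
diffeomorphism of $S$. Since $\bdry S$ is connected, we can compose with a
deck transformation to make this the identity on $\bdry S$. In (b), $\tau_B$
lifts because $\omega(B)=0$, and $\tau_T^{-2}$ lifts because $n=2$. In (c),
$\tau_T^{-2}$ lifts for the same reason. The map $\tau_B\tau_{B'}$ lifts to
the diffeomorphism that is the deck involution away from a collar of
$\bdry S$, and a half twist on each of the two collar annuli.

Let $h_0$ be the lift of $\beta_0$. For $N\geq 1$ put
$$\beta_N=\beta_0G^N,\qquad h_N=h_0\widetilde G^N.$$

\begin{prop}\label{family}
In each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)}:
\begin{enumerate}
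\item $\xi_{(S,h_N)}$ is overtwisted for every $N\geq1$;
\item $d(h_N)\to\infty$, and $h_N$ is pseudo-Anosov for large $N$;
\item if a component $\widetilde C$ of $\bdry S$ covers $B$ with degree $e$,
then $c_{\widetilde C}(h_N)\geq 1/e$, and at every other component of
$\bdry S$ the coefficient is at least $N$.
\end{enumerate}
In particular, $h_N$ is right-veering for large $N$.
\end{prop}

\begin{proof}
(1) We have $\beta_N=\sigma\,uG^N$ with $uG^N\in\LL^+$, so
Theorem~\ref{overtwisted} applies.

(2) We first check that every component of $\pi^{-1}(T\cup c)$ is essential in
$S$. It suffices to show that the complementary components have negative
Euler characteristic. Each component of $\Sigma-(T\cup c)$ either has negative
Euler characteristic, or is an annulus containing a marked point. (In the
planar case this uses $b+k\geq 4$.) The claim now follows from the
Riemann--Hurwitz formula.

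The map $h_0^n$ is a product of boundary twists and of negative powers of the
twists about the components of $\pi^{-1}(T)$. So $h_0$ is reducible and has
infinite order modulo boundary twists. Apply Lemma~\ref{distance}.

(3) The lift of $\tau_\fa^{\,n}$ is a product of positive Dehn twists. By
(T2), deleting all these factors from $h_N$ does not increase any
coefficient. What remains is the lift $h'$ of
$$\beta_0\ \tau_c^{-2nN}\prod_{C\neq B}\tau_C^{\,nN}.$$
This is a product of commuting twists. Therefore $(h')^n$ is a product of
boundary twists and of powers of twists about the disjoint essential curves
of $\pi^{-1}(T\cup c)$. At a boundary component that covers $B$ with degree
$e$, its exponent is $n/e$. At a boundary component that covers $C\neq B$ with
degree $e\leq n$, its exponent is at least $n^2N/e\geq nN$. Now (3) follows
from (T3) and (T1).

The last assertion follows from (2), (3) and (T4).
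\end{proof}

\noindent{\bf Examples.}
\begin{enumerate}
\item In case (a) with $k=1$ and $n=2$, the page $S$ has genus two and
connected boundary. The multicurve $\fa$ consists of two curves $a_1,a_2$ that
are parallel in $\Sigma$ and pass on opposite sides of $p$. The monodromy
$h_N$ is the lift of
$$\tau_B\tau_T^{-1}\big(\tau_{a_1}^2\tau_{a_2}^2\tau_c^{-4}\big)^N.$$

\item In case (b) with $b=k=2$, the page is a four-holed sphere with boundary
components $B_1,B_2,B_1',B_2'$, and
$$h_N=\tau_{B_1}\tau_{B_2}\tau_{\tilde T}^{-1}
\big(\tau_{\tilde a}^4\tau_{\tilde T}^{-2}\tau_{B_1'}^2\tau_{B_2'}^2\big)^N.$$
Here $\tilde T$ separates $B_1\cup B_2$ from $B_1'\cup B_2'$, and $\tilde a$
separates $B_1\cup B_1'$ from $B_2\cup B_2'$. Capping off $B_1$ leaves a pair
of pants with $2N$ negative twists at $B_2$. This is the kind of capping
obstruction used by Lekili~\cite{Le}. In the first example there is no
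boundary component to spare, and the branch point plays this role instead.
\end{enumerate}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{pages}.]
Clearly (1) implies (2). We show that (3) implies (1). On a disk, an annulus
or a pair of pants, every mapping class is a product of powers of boundary
twists. If it is right-veering, the exponents are nonnegative, so the contact
structure is Stein fillable and hence tight. The case of the once-punctured
torus is the theorem of \cite{HKM3}.

It remains to show that (2) fails when $S$ is not one of the four surfaces in
(3). By Proposition~\ref{family}, it is enough to realize $S$ as a cover of
type (a), (b) or (c). We use $n=2$. Let $S$ have genus $g$ and $r$ boundary
components.

Suppose $r=1$, so that $g\geq2$. Take the torus case with $k=2g-3$. Since $k$
is odd, $\omega(B)=1$. The cover has connected boundary and Euler
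characteristic $-2-k=1-2g$, so it is $S$. This is case (a).

Suppose $r\geq2$. Take the planar case with
$$b=\max(2,\lceil r/2\rceil),\qquad j=2b-r,\qquad k=2g+2-j.$$
Then $j=2$ if $r=2$, and $j\in\{0,1\}$ otherwise. We have $g\geq 1$ when
$r\leq3$, and $b\geq 3$ when $r\geq5$. It follows that $k\geq1$ and
$b+k\geq4$ in all cases. Since $j+k$ is even, we can choose $\omega$ to equal
$1$ at every marked point and on exactly $j$ boundary components. The cover
has $2b-j=r$ boundary components and Euler characteristic
$$2(2-b)-k=2-2g-r,$$
so it is $S$. If $r=2$ we are in case (c). If $r\geq3$ then $j<b$, so we can
choose $B$ with $\omega(B)=0$, and we are in case (b).
\end{proof}

When $r\geq3$, part (3) of Proposition~\ref{family} shows that all the
fractional Dehn twist coefficients of these examples are at least $1$. Thus
the first part of Theorem~\ref{known} has no analogue on such pages, even at
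large distance. For planar pages, Ito and Kawamuro~\cite{IK5} proved
tightness when all coefficients are strictly greater than $1$, and we see that
large distance does not permit equality there.

\begin{proof}[Proof of Theorem~\ref{connected}.]
Take the torus case with $k=1$ and a cover of degree $n$. The curve $B$ is
homologous, up to sign, to the loop about $p$, so we are in case (a). The
cover has connected boundary and Euler characteristic $-n-(n-1)=1-2n$. Hence
it has genus $n$.

By Proposition~\ref{family}, for large $N$ the map $h_N$ is pseudo-Anosov,
satisfies $d(h_N)\geq D$ and $c(h_N)\geq1/n$, and supports an overtwisted
contact structure. By Lemma~\ref{distance} applied to $\Sigma-P$, we may
assume that $\beta_N$ is pseudo-Anosov as well. The invariant foliations of
$h_N$ are then the lifts of those of $\beta_N$. So the number $q$ of prongs of
$h_N$ along $\bdry S$ is a multiple of $n$.

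Write $c(h_N)=l/q$, where $l$ is a positive integer. Since $\xi_{(S,h_N)}$ is
overtwisted, Theorem~\ref{known} gives $l=1$. Then $1/q\geq1/n$, and therefore
$q=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimal}.]
Cengiz~\cite{Ce} proved the following for a fibered knot of genus $g\geq2$. If
the translation distance of its monodromy exceeds a bound depending only on
the Heegaard genus of the ambient manifold, then the Heegaard splitting formed
by two pages has minimal genus. This splitting has genus $2g$. So the Heegaard
genus is at most $2g$, and the bound can be taken to depend only on $g$.

Apply this to the genus $g$ examples with connected binding from the proof of
Theorem~\ref{pages}, with $N$ large. Any open book of $M_{(S,h_N)}$ with page
$S'$ gives a Heegaard splitting of genus $1-\chi(S')$. Hence
$\chi(S')\leq1-2g=\chi(S)$.
\end{proof}

\begin{thebibliography}{HKM3}

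\bibitem[BO]{BO} K.\ Baker and S.\ Onaran, {\em Nonlooseness of nonloose
knots}, Algebr.\ Geom.\ Topol.\ {\bf 15} (2015).

\bibitem[BF]{BF} M.\ Bestvina and K.\ Fujiwara, {\em Bounded cohomology of
subgroups of mapping class groups}, Geom.\ Topol.\ {\bf 6} (2002).

\bibitem[Ce]{Ce} M.\ Cengiz, {\em Heegaard genus and complexity of fibered
knots}, J.\ Topol.\ {\bf 15} (2022).

\bibitem[CH]{CH} V.\ Colin and K.\ Honda, {\em Reeb vector fields and open
book decompositions}, J.\ Eur.\ Math.\ Soc.\ {\bf 15} (2013).

\bibitem[El]{El} Y.\ Eliashberg, {\em Contact 3-manifolds twenty years since
J.~Martinet's work}, Ann.\ Inst.\ Fourier {\bf 42} (1992).

\bibitem[EL]{EL} J.\ Etnyre and Y.\ Li, {\em The arc complex and contact
geometry: nondestabilizable planar open book decompositions of the tight
contact 3-sphere}, Int.\ Math.\ Res.\ Not.\ (2015).

\bibitem[Gi]{Gi} E.\ Giroux, {\em G\'eom\'etrie de contact: de la dimension
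trois vers les dimensions sup\'erieures}, Proceedings of the ICM, Vol.~II,
Beijing, 2002.

\bibitem[HKP]{HKP} S.\ Harvey, K.\ Kawamuro and O.\ Plamenevskaya, {\em On
transverse knots and branched covers}, Int.\ Math.\ Res.\ Not.\ (2009).

\bibitem[HKM1]{HKM1} K.\ Honda, W.\ Kazez and G.\ Mati\'c, {\em Right-veering
diffeomorphisms of compact surfaces with boundary}, Invent.\ Math.\ {\bf 169}
(2007).

\bibitem[HKM2]{HKM2} K.\ Honda, W.\ Kazez and G.\ Mati\'c, {\em Right-veering
diffeomorphisms of compact surfaces with boundary II}, Geom.\ Topol.\ {\bf 12}
(2008).

\bibitem[HKM3]{HKM3} K.\ Honda, W.\ Kazez and G.\ Mati\'c, {\em On the contact
class in Heegaard Floer homology}, J.\ Differential Geom.\ {\bf 83} (2009).

\bibitem[IK1]{IK1} T.\ Ito and K.\ Kawamuro, {\em Open book foliation},
Geom.\ Topol.\ {\bf 18} (2014).

\bibitem[IK2]{IK2} T.\ Ito and K.\ Kawamuro, {\em Visualizing overtwisted
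discs in open books}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 50} (2014).

\bibitem[IK3]{IK3} T.\ Ito and K.\ Kawamuro, {\em Essential open book
foliations and fractional Dehn twist coefficient}, Geom.\ Dedicata {\bf 187}
(2017).

\bibitem[IK4]{IK4} T.\ Ito and K.\ Kawamuro, {\em Quasi-right-veering braids
and nonloose links}, Algebr.\ Geom.\ Topol.\ {\bf 19} (2019).

\bibitem[IK5]{IK5} T.\ Ito and K.\ Kawamuro, {\em Overtwisted discs in planar
open books}, Internat.\ J.\ Math.\ {\bf 26} (2015).

\bibitem[KR]{KR} W.\ Kazez and R.\ Roberts, {\em Fractional Dehn twists in
knot theory and contact topology}, Algebr.\ Geom.\ Topol.\ {\bf 13} (2013).

\bibitem[Le]{Le} Y.\ Lekili, {\em Planar open books with four binding
components}, Algebr.\ Geom.\ Topol.\ {\bf 11} (2011).

\bibitem[Li]{Li} P.\ Lisca, {\em On overtwisted, right-veering open books},
Pacific J.\ Math.\ {\bf 257} (2012).

\bibitem[MT]{MT} J.\ Maher and G.\ Tiozzo, {\em Random walks on weakly
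hyperbolic groups}, J.\ Reine Angew.\ Math.\ {\bf 742} (2018).

\bibitem[MM]{MM} H.\ Masur and Y.\ Minsky, {\em Geometry of the complex of
curves I: Hyperbolicity}, Invent.\ Math.\ {\bf 138} (1999).

\bibitem[Pl]{Pl} O.\ Plamenevskaya, {\em Transverse knots, branched double
covers and Heegaard Floer contact invariants}, J.\ Symplectic Geom.\ {\bf 4}
(2006).

\bibitem[SY]{SY} T.\ Saito and R.\ Yamamoto, {\em Complexity of open book
decompositions via arc complex}, J.\ Knot Theory Ramifications {\bf 19}
(2010).

\bibitem[Th]{Th} W.\ Thurston, {\em On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 19} (1988).

\end{thebibliography}

\end{document}
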